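\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\D{{\mathbb D}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\Ga{\Gamma}
\def\hG{\widehat G}
\def\<{\langle}\def\>{\rangle}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Weak relative hyperbolicity and complete subgraphs]
{Weak relative hyperbolicity of Artin groups and complete subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{relative hyperbolicity, Artin group, Deligne complex}
\subjclass{20F36, 20F67}

\begin{abstract}
Charney and Crisp conjectured that an Artin group is weakly hyperbolic relative to its spherical parabolic subgroups exactly when its Coxeter group is hyperbolic. We prove this for all Artin groups of FC type. More generally, we prove it whenever every irreducible spherical subgraph lying in an irreducible, complete, non-spherical subgraph has rank at most two or has type $A_3$ or $B_3$. For the remaining groups we reduce it to the CAT(1) conjecture of Charney and Davis. We also determine, for every Artin group, whether it is weakly hyperbolic relative to the parabolic subgroups defined by complete subgraphs.
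\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a finitely generated group and $\mathcal H$ a finite family of subgroups. Following Farb \cite{Farb}, one calls $G$ \emph{weakly hyperbolic relative to $\mathcal H$} if coning off the left cosets of these subgroups turns a Cayley graph of $G$ into a Gromov hyperbolic space. We study this property for the Artin group $G=G(\Delta)$ of a finite labelled graph $\Delta$. Write $W$ for the associated Coxeter group and $\D$ for the Deligne complex. Definitions are recalled in Sections \ref{Sect:cosets} and \ref{Sect:CAT}.

Kapovich and Schupp \cite{KS} proved that $G$ is weakly hyperbolic relative to its spherical standard parabolic subgroups when all labels are at least $7$. Charney and Crisp \cite{CC} showed that this property is always equivalent to hyperbolicity of $\D$, and that it forces $W$ to be hyperbolic. They conjectured the converse. They proved it for $2$-dimensional Artin groups, using \cite{Crisp}, and for groups of FC type whose defining graph has no empty squares. Martin and Przytycki \cite{MP} later worked with a CAT($-1$) metric on $\D$ in the $2$-dimensional case. The recent proof of the $K(\pi,1)$ conjecture \cite{O1} shows that $\D$ is always contractible, but does not address its large scale geometry.

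Our first result removes the hypothesis on squares.

\begin{thm}\label{Thm:FC}
An Artin group of FC type is weakly hyperbolic relative to its spherical standard parabolic subgroups if and only if its Coxeter group is hyperbolic.
\end{thm}

This is a special case of the next theorem. For a spherical set $T$ of generators, $\Lambda_T$ denotes the spherical Deligne complex with its round metric. Charney and Davis \cite{CD} conjectured that $\Lambda_T$ is always CAT(1). Call $T$ \emph{critical} if it is irreducible and spherical, and is contained in an irreducible, complete, non-spherical set of generators.

\begin{thm}\label{Thm:main}
Suppose that $\Lambda_T$ is CAT(1) for every critical set $T$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $W$ is a hyperbolic group;
\item[(2)] $\D$ is Gromov hyperbolic;
\item[(3)] $G$ is weakly hyperbolic relative to its spherical standard parabolic subgroups.
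\end{itemize}
\end{thm}

A group of FC type has no critical sets, so Theorem \ref{Thm:FC} follows. The complex $\Lambda_T$ is known to be CAT(1) in rank at most two \cite{CD}, in type $A_3$ \cite{Charn}, and in type $B_3$ \cite{GH}. This gives the following unconditional statement.

\begin{cor}\label{Cor:main}
The Charney--Crisp conjecture holds whenever every critical set has rank at most two or has type $A_3$ or $B_3$.
\end{cor}

The corollary contains both cases proved in \cite{CC}. It also covers all locally reducible Artin groups, and all $3$-dimensional ones with no subgraph of type $H_3$. Non-critical spherical subgraphs, of type $E_8$ or $H_4$ for instance, are unrestricted. For such groups no CAT(0) metric on $\D$ is known in general.

If one cones off the parabolic subgroups of all complete subgraphs, no curvature hypothesis is needed. The coned-off graph is then quasi-isometric to the clique-cube complex of \cite{GP,CM}.

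\begin{thm}\label{Thm:clique}
An arbitrary Artin group $G(\Delta)$ is weakly hyperbolic relative to the standard parabolic subgroups of the complete subgraphs of $\Delta$ if and only if $\Delta$ contains no induced circuit of length four with all labels equal to $2$.
\end{thm}

We do not prove the Charney--Crisp conjecture in full. What is left are the graphs with a critical set of type $H_3$ or of rank at least four. One example is the compact tetrahedral diagram $[3,5,3]$. By Theorem \ref{Thm:main}, these cases would follow from the Charney--Davis conjecture.

\medskip

We end with a word on the proofs. If $\Delta$ is not complete, then $G$ splits as an amalgam of standard parabolic subgroups, and we apply the Bestvina--Feighn combination theorem. The spaces are not proper, so two cosets which fellow travel need not, a priori, have stabilizers with large intersection. We therefore carry a stronger property through the induction, which we call \emph{tightness}: cosets which fellow travel for long enough come within distance one of each other. An algebraic \emph{rectangle lemma} then converts fellow travelling into commutation, which hyperbolicity of $W$ controls.

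The rectangle lemma is stated in Section \ref{Sect:cosets} and proved in Section \ref{Sect:rect}. It is modelled on Huang's labelled four-wheel condition for Artin complexes \cite{Huang}. We derive it for all Artin groups from the parabolic intersection theorem in the recent preprint \cite{O2}, on which the results above therefore depend. Parabolic intersections were used earlier to study the same splittings in \cite{CMM}.

\section{Standard cosets in Artin groups}\label{Sect:cosets}

Let $\Delta$ be a finite simplicial graph with vertex set $S$, each edge $\{s,t\}$ carrying an integer label $m_{st}\geq2$. The Artin group $G$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ ($m_{st}$ letters on each side) for every edge. Imposing $s^2=1$ gives the Coxeter group $W$. We write $g\mapsto\bar g$ for the quotient map, and call $g$ \emph{pure} if $\bar g=1$.

For $U\subset S$, let $G_U$ and $W_U$ be the subgroups generated by $U$. By van der Lek \cite{vdL}, $G_U$ is the Artin group of the subgraph spanned by $U$, and $G_U\cap G_V=G_{U\cap V}$. A conjugate of some $G_U$ is a \emph{parabolic subgroup}. A coset $gG_U$ is a \emph{standard coset of type $U$}. A nonempty intersection of standard cosets is again a standard coset.

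The set $U$ is \emph{spherical} if $W_U$ is finite, and \emph{complete} if it spans a complete subgraph. Spherical sets are complete, and $G$ has \emph{FC type} if the converse holds. Put
\[
U^\perp=\{\,s\in S\setminus U : s \text{ is joined to every } u\in U \text{ by an edge labelled } 2\,\}.
\]
We call $U$ \emph{irreducible} if it has no partition into nonempty sets $X,Y$ with $Y\subset X^\perp$.

We use the retraction $\pi_U:G\to G_U$ of \cite{GP,CP}, in the form given in \cite[Section 2]{BP}. Let $g=s_1^{\epsilon_1}\cdots s_n^{\epsilon_n}$ with $\epsilon_i=\pm1$. Let $w_i$ be the shortest element of the coset $W_U\,s_1\cdots s_i$, with $w_0=1$, and set $t_i=w_{i-1}s_iw_{i-1}\inv\in W$. Then $\pi_U(g)$ is the ordered product of the letters $t_i^{\epsilon_i}$ over those $i$ with $t_i\in U$. By the cited papers, this does not depend on the word chosen for $g$.

\begin{lemma}\label{Lem:retract}
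Let $g\in G$ and $U,T\subset S$.
\begin{itemize}
\item[(a)] If $h\in G_U$, then $\pi_U(h)=h$ and $\pi_U(hg)=h\pi_U(g)$.
\item[(b)] If $n$ is pure, then $\pi_U(ng)=\pi_U(n)\pi_U(g)$.
\item[(c)] If $w$ is the shortest element of $W_U\bar gW_T$, then $\pi_U(gG_T)\subset\pi_U(g)\,G_{U\cap wTw\inv}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from the definition, since the current element $w_i$ equals $1$ after a word for $h$ or $n$ has been read. For (c), read a word for $g$ followed by a word in $T$. During the second part each $w_i$ lies in $wW_T$, so each $t_i$ lies in $wW_Tw\inv$. Now apply the standard identity $W_U\cap wW_Tw\inv=W_{U\cap wTw\inv}$.
\end{proof}

Throughout, $\F$ denotes either the family of spherical subsets of $S$ or the family of complete subsets. Let $\Ga$ be the Cayley graph of $G$ with respect to $\bigcup_{T\in\F}G_T\setminus\{1\}$, and let $d$ be its metric. On $G$, this is the metric of the Cayley graph for $S$ coned off along the subgroups $G_T$, $T\in\F$. So weak hyperbolicity relative to these subgroups means that $\Ga$ is hyperbolic. For the spherical family, $\Ga$ is equivariantly quasi-isometric to $\D$ \cite{CC}.

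\begin{lemma}\label{Lem:isom}
Let $F$ be a standard coset.
\begin{itemize}
\item[(a)] Any two points of $F$ are joined by a geodesic of $\Ga$ with all its vertices in $F$.
\item[(b)] If $B$ is a standard coset meeting $F$, and $z\in F$, then $d(z,B\cap F)=d(z,B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Translate so that $F=G_U$ and, in case (b), $B=G_V$. In Lemma \ref{Lem:retract}(c), the set $U\cap wTw\inv$ spans a labelled graph isomorphic to a full subgraph of the one spanned by $T$. So it belongs to $\F$ if $T$ does. Thus $\pi_U$ is a $1$-Lipschitz retraction onto $F$, which proves (a). It maps $G_V$ into $G_{U\cap V}$, which proves (b).
\end{proof}

Hence the graph $\Ga$ formed for the Artin group $G_U$ is isometrically embedded in the one formed for $G$. We shall often assume
\begin{equation}\label{perp}
X\notin\F\quad\Longrightarrow\quad X^\perp\in\F\qquad\text{for all }X\subset S .
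\end{equation}
For the spherical family, \eqref{perp} holds when $W$ is hyperbolic, since a hyperbolic group contains no product of two infinite Coxeter groups. For the family of complete sets, \eqref{perp} is exactly the condition on $\Delta$ in Theorem \ref{Thm:clique}. In both cases it passes to full subgraphs.

\begin{defn}\label{Def:tight}
The group $G$ is \emph{tight} (with respect to $\F$) if $\Ga$ is hyperbolic and, for every $R$, there is an $N$ with the following property.
\begin{itemize}
\item[(T)] Let $A,B$ be standard cosets, and let $p,p'\in A$ be within distance $R$ of $B$, with $d(p,p')\geq N$. Then there is $q\in A$ with $d(p,q)\leq N$ and $d(q,B)\leq1$.
\end{itemize}
A subset $U\subset S$ is tight if the Artin group $G_U$ is.
\end{defn}

Any $U\in\F$ is tight, since $G_U$ then has diameter at most $1$. Here is the rectangle lemma, whose proof is deferred to Section \ref{Sect:rect}.

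\begin{lemma}\label{Lem:rect}
Let $A$ and $B$ be standard cosets of types $U$ and $V$ in any Artin group. Suppose that each of them meets each of two standard cosets $C_1$ and $C_2$. Then there are $X\subset U\cap V$, $x\in G_X$, $y\in G_{X^\perp}$ and $g\in G$ such that
\[
g\in A\cap C_1,\qquad gx\in A\cap C_2,\qquad gy\in B\cap C_1,\qquad gxy\in B\cap C_2 .
\]
\end{lemma}

\section{Artin groups with CAT(1) links}\label{Sect:CAT}

In this section $\F$ is the spherical family. Let $K$ be the geometric realisation of the poset $\F$. For $s\in S$, the mirror $K_s$ is the subcomplex spanned by the sets containing $s$. For $x\in K$, put $T(x)=\{s:x\in K_s\}$. The Deligne complex $\D$ is the quotient of $G\times K$ in which $(g,x)$ and $(h,x)$ are identified when $g\inv h\in G_{T(x)}$. It is simply connected \cite{CD}. The same construction with $W$ in place of $G$ gives the Davis complex $\D_W$.

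For spherical $T$, let $\sigma_T$ be the fundamental simplex of $W_T$ in the unit sphere $S^{|T|-1}$, with its faces as mirrors. The same construction applied to $G_T\times\sigma_T$ gives the piecewise spherical complex $\Lambda_T$. It is the orthogonal join of the complexes of the irreducible components of $T$. Throughout this section we assume that
\begin{equation}\label{hyp}
\text{$W$ is hyperbolic, and $\Lambda_T$ is CAT(1) for all spherical }T\subset S .
\end{equation}

A subset of a CAT(1) space is \emph{$\pi$-convex} if it contains every geodesic of length less than $\pi$ between two of its points. We use two standard facts. A join of $\pi$-convex subcomplexes is $\pi$-convex in the join. A subcomplex whose links are $\pi$-convex is locally convex.

\begin{lemma}\label{Lem:star}
If $T$ is spherical and $J\subset T$, then $G_J\sigma_T$ is $\pi$-convex in $\Lambda_T$.
\end{lemma}

\begin{proof}
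We induct on $|T|$. By taking joins we may assume that $T$ is irreducible, and we may also assume $J\neq T$. A point of $\sigma_T$ lies on the mirrors of some proper subset $T_0\subset T$. Its link in $\Lambda_T$ is the join of a round sphere with $\Lambda_{T_0}$. Its link in $G_J\sigma_T$ is the join of the same sphere with $G_{J\cap T_0}\sigma_{T_0}$. By induction, $G_J\sigma_T$ is locally convex.

Since $J\neq T$, the group $G_J$ fixes a vertex of $\sigma_T$. Since $T$ is irreducible, $\sigma_T$ has diameter less than $\pi/2$. So any two points of $G_J\sigma_T$ are joined in this subcomplex by a shortest path of length less than $\pi$. That path is a local geodesic of $\Lambda_T$, and hence is the unique geodesic between its endpoints \cite[II.1.4]{BH}.
\end{proof}

The metric in the next proposition is Moussong's; compare \cite{MP} in dimension two.

\begin{prop}\label{Prop:CAT}
Under assumption \eqref{hyp}, $\D$ has an invariant piecewise hyperbolic CAT($-1$) metric in which $AK=\bigcup_{a\in A}aK$ is convex for every standard coset $A$.
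\end{prop}

\begin{proof}
Realise the Coxeter cell of each spherical type $T$ in $\mathbb H^{|T|}$, as the convex hull of the $W_T$-orbit of the point of the fundamental cone at distance $\epsilon$ from every wall. Since $W$ is hyperbolic, $\D_W$ is then CAT($-1$) for small $\epsilon$. This is Moussong's theorem \cite{Mou}; see also \cite[Section 12.6]{Davis} and the corrections in \cite{Mol}. The metric restricts to $K$ and so induces a metric on $\D$ with finitely many shapes of cells.

Let $x\in K$ lie in the relative interior of the Coxeter cell of type $T'$, and let $T=T(x)\subset T'$. Let $L$ be the link of that cell in $\D_W$, which is CAT(1). The link of $x$ in $K$ is the orthogonal join $S^{|T'|-|T|-1}*\sigma_T*L$, and the mirrors involve only the factor $\sigma_T$. So the link of $x$ in $\D$ is
\[
S^{|T'|-|T|-1}*\Lambda_T*L ,
\]
which is CAT(1). As $\D$ is complete and simply connected, it is CAT($-1$).

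The link of $x$ in $G_UK$ is $S^{|T'|-|T|-1}*G_{T\cap U}\sigma_T*L$, which is $\pi$-convex by Lemma \ref{Lem:star}. Thus $G_UK$ is connected and locally convex, and therefore convex.
\end{proof}

\begin{prop}\label{Prop:base}
Under assumption \eqref{hyp}, $G$ is tight.
\end{prop}

\begin{proof}
Fix $x_0\in K$. The map $g\mapsto gx_0$ is a quasi-isometry from $(G,d)$ to $\D$, so $\Ga$ is hyperbolic. Since there are finitely many shapes of cells, there is $\eta>0$ such that disjoint closed simplices of $\D$ are more than $\eta$ apart.

Let $A,B,p,p'$ be as in (T). The geodesic $\gamma$ from $px_0$ to $p'x_0$ lies in $AK$. Its endpoints are within a distance $R_1=R_1(R)$ of the convex set $BK$. By comparison with $\mathbb H^2$, there is $t=t(R_1,\eta)$ such that every point of $\gamma$ at distance at least $t$ from both ends is within $\eta$ of $BK$.

If $d(p,p')$ is large enough, this applies to the point $\gamma(t)$. Choose $q\in A$ with $\gamma(t)\in qK$. By the choice of $\eta$, the chamber $qK$ meets $bK$ for some $b\in B$. Hence $d(q,b)\leq1$. Finally, $d(p,q)$ is bounded in terms of $t$.
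\end{proof}

\section{Amalgams and FC type Artin groups}\label{Sect:amalgam}

Now $\F$ may be either family. The aim of this section is to prove the following.

\begin{thm}\label{Thm:comb}
Assume \eqref{perp}. If every complete subset of $S$ is tight, then $G$ is tight.
\end{thm}

We first show that (T) propagates along chains of cosets. The ambient group is not assumed to be tight here.

\begin{lemma}\label{Lem:chain}
Assume \eqref{perp}. For all $R$ and $k$ there is an $N$ with the following property. Let $A_0,\dots,A_k$ be standard cosets such that each union $A_i\cup A_{i+1}$ is contained in a standard coset of tight type. Let $p,p'\in G$ be within distance $R$ of every $A_i$, with $d(p,p')\geq N$. Then there is $q\in A_0$ with $d(p,q)\leq N$ and $d(q,A_k)\leq1$.
\end{lemma}

\begin{proof}
Provided $d(p,p')$ is large enough in terms of $R$ and $k$, we construct $X_i\subset S$, $g_i\in G$ and $y_i\in G_{X_i^\perp}$ such that
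\[
g_iG_{X_i}\subset A_0,\qquad E_i:=g_iy_iG_{X_i}\subset A_i ,
\]
and such that $p,p'$ are within distance $R_i$ of $E_i$. The constant $R_i$ depends only on $R$ and $i$. To begin, take $E_0=A_0$, $y_0=1$ and $R_0=R$.

Given $E_i$, choose $u,u'\in E_i$ within $R_i$ of $p,p'$ respectively. These points are within $R_i+R$ of $A_{i+1}$. Let $N_i$ be a constant for (T), with parameter $R_i+R$, valid for all tight subsets of $S$. We may assume $d(u,u')\geq N_i$. By Lemma \ref{Lem:isom}(a), we can apply (T) at $u$ and at $u'$ inside a coset of tight type containing $E_i\cup A_{i+1}$. This gives standard cosets $C_1,C_2$, with types in $\F$, each meeting both $E_i$ and $A_{i+1}$. They pass within $N_i$ of $u$ and $u'$ respectively.

Apply Lemma \ref{Lem:rect} to $E_i,A_{i+1},C_1,C_2$. We obtain $X_{i+1}\subset X_i$, $h\in E_i$ and $y\in G_{X_{i+1}^\perp}$ such that $E_{i+1}:=hyG_{X_{i+1}}$ lies in $A_{i+1}$ and meets both $C_1$ and $C_2$. So we may take $R_{i+1}=R_i+N_i+1$. Write $h=g_iy_ix$ with $x\in G_{X_i}$, and set $g_{i+1}=g_ix$ and $y_{i+1}=y_iy$. Then $g_{i+1}y_{i+1}=hy$. Also $y_{i+1}\in G_{X_{i+1}^\perp}$, because $X_i^\perp\subset X_{i+1}^\perp$. This completes the construction.

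If $d(p,p')>2R_k+1$, then $E_k$ has diameter greater than $1$. Hence $X_k\notin\F$, and $X_k^\perp\in\F$ by \eqref{perp}. Choose $x\in G_{X_k}$ such that $g_ky_kx$ is within $R_k$ of $p$. The point $q=g_kx\in A_0$ is within distance $1$ of $qy_k=g_ky_kx\in A_k$, as required.
\end{proof}

We need the following case of the combination theorem of Bestvina and Feighn \cite{BF}; see \cite{KSar} for spaces which are not proper. Let $Z$ be a tree of geodesic spaces. A \emph{$\rho$-section} over a geodesic $v_0,\dots,v_k$ of the tree is a sequence of points $z_i\in Z_{v_i}$ with consecutive terms at most $\rho$ apart in $Z$. Then $Z$ is hyperbolic provided that:
\begin{itemize}
\item[(i)] the vertex and edge spaces are uniformly hyperbolic, and the edge spaces are uniformly quasi-isometrically embedded in the adjacent vertex spaces;
\item[(ii)] for some $k$ and every $\rho$, any two $\rho$-sections over the same geodesic of length $k$ are at a distance, in each vertex space, bounded in terms of $\rho$.
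\end{itemize}
Indeed, (ii) makes the flaring condition vacuous.

\begin{proof}[Proof of Theorem \ref{Thm:comb}]
We induct on $|S|$. We may assume that some $s,t\in S$ are not adjacent, and that all proper subsets of $S$ are tight. Let $\T$ be the Bass--Serre tree of the splitting
\[
G=G_{S\setminus\{s\}}*_{G_{S\setminus\{s,t\}}}G_{S\setminus\{t\}} .
\]
We identify its vertices and edges with the corresponding standard cosets. The edges partition $G$. No member of $\F$ contains both $s$ and $t$, so adjacent points of $\Ga$ lie in a common vertex of $\T$.

For an edge $e$ of $\T$, each point of $G\setminus e$ lies in an edge on one of the two sides of $e$. Adjacent points of $G\setminus e$ lie on the same side. Consequently:
\begin{itemize}
\item[($*$)] a path in $\Ga$ from a point of a vertex $v$ to a point of a vertex $v'$ meets every edge of the geodesic $[v,v']\subset\T$.
\end{itemize}
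In particular, if $e_1,e_2,\dots$ are the successive edges of a geodesic in $\T$, then $d(e_i,e_j)\geq|i-j|$.

\medskip\noindent\emph{Step 1: $\Ga$ is hyperbolic.}
The subgraphs of $\Ga$ spanned by the vertices and edges of $\T$ form a tree of spaces. Its total space is quasi-isometric to $\Ga$, by collapsing the edge cylinders. Condition (i) holds by induction and Lemma \ref{Lem:isom}(a).

For (ii), take $k=3$, and let $e_1,e_2,e_3$ be the edges of the geodesic. By ($*$), all points of a $\rho$-section lie within a distance $R(\rho)$ of each of $e_1,e_2,e_3$. Since $d(e_1,e_3)\geq2$, Lemma \ref{Lem:chain} bounds the distance between any two such points. This proves (ii). Fix an integer $\delta$ such that geodesic triangles in $\Ga$ are $\delta$-slim.

\medskip\noindent\emph{Step 2: property (T).}
Let $R$ be an integer, and put
\[
R'=R+2\delta+1,\qquad M=2R'+4\delta+7 .
\]
Let $N_1$ be an integer which works in Lemma \ref{Lem:chain} for the distance $R'$ and all $k\leq R'+2$. Put $\ell=MN_1$. We show that (T) holds with $N=\ell+N_1+2\delta+1$.

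Let $A,B,p,p'$ be as in (T). Join $p$ to $p'$ by a geodesic with vertices in $A$. By Lemma \ref{Lem:isom}(a) for $B$ and slimness of quadrilaterals, each of its vertices is within $R'$ of $B$. Let $\alpha$ be its initial segment of length $\ell$, ending at $p''$.

Choose a geodesic $v_1,\dots,v_m$ in $\T$ with $p\in v_1$ and $p''\in v_m$, and let $e_i$ be the edge between $v_i$ and $v_{i+1}$. By ($*$), there are vertices $x_i\in e_i$ of $\alpha$ for $1\leq i<m$. Put $x_0=p$ and $x_m=p''$.

\smallskip\noindent\emph{Case 1: $m<M$.}
For some $i$, the points $x_{i-1},x_i\in A\cap v_i$ are at least $N_1$ apart. The vertices of $\T$ which meet $B$ span a subtree. Let $v_i=w_0,w_1,\dots,w_j$ be the shortest path from $v_i$ to this subtree, and let $f_1,\dots,f_j$ be its edges.

By ($*$), a path of length at most $R'$ from $x_{i-1}$ or $x_i$ to $B$ meets each of $f_1,\dots,f_j$, and it meets $w_j$. Hence $j\leq R'+1$. By Lemma \ref{Lem:isom}(b), both points are also within $R'$ of $B\cap w_j$. So Lemma \ref{Lem:chain} applies to the chain
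\[
A\cap w_0,\quad f_1,\ \dots,\ f_j,\quad B\cap w_j ,
\]
whose consecutive terms lie in the vertices $w_0,\dots,w_j$. It gives $q\in A$ with $d(q,B)\leq1$ and $d(p,q)\leq\ell+N_1$.

\smallskip\noindent\emph{Case 2: $m\geq M$.}
Join $p$ and $p''$ to $B$ by paths of length at most $R'$. Together these paths meet at most $2R'+2$ of the edges $e_i$. Each of the other $e_i$ has points of $B$ on both sides, and so meets $B$. Hence $B$ meets two edges $e_i,e_j$ with $j-i\geq4\delta+3$. So does $A$.

Apply Lemma \ref{Lem:rect} to $A,B,e_i,e_j$. We obtain a coset $E=gG_X\subset A$ containing points $u\in e_i$ and $u'\in e_j$, and an element $y\in G_{X^\perp}$ with $Ey\subset B$. As $d(u,u')>1$, we have $X\notin\F$, and so $X^\perp\in\F$. Thus every point of $E$ is within distance $1$ of $B$.

It remains to see that $E$ passes close to $\alpha$. Form a geodesic quadrilateral with corners $u,u',x_j,x_i$. Choose its sides so that $[u,u']$ has its vertices in $E$, $[u',x_j]$ in $e_j$, $[x_i,u]$ in $e_i$, and $[x_i,x_j]\subset\alpha$. Since $d(e_i,e_j)>4\delta+1$, no point is within $2\delta$ of both $[x_i,u]$ and $[u',x_j]$. As $[u,u']$ is connected, one of its points is within $2\delta$ of $\alpha$. This gives $q\in E$ with $d(p,q)\leq\ell+2\delta+1$.
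\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The equivalence of (2) and (3), and the implication from (2) to (1), are proved in \cite{CC}. Assume (1), and let $\F$ be the spherical family, so that \eqref{perp} holds. By Theorem \ref{Thm:comb}, it suffices to show that each complete set $U$ is tight.

We may assume that $U$ is not spherical. By \eqref{perp}, it has exactly one non-spherical irreducible component $C$, and $C'=U\setminus C$ is spherical. The group $W_C$ is hyperbolic by Moussong's criterion. Every irreducible spherical subset of $C$ is critical. Since joins of CAT(1) spaces are CAT(1), the group $G_C$ satisfies \eqref{hyp}. So $C$ is tight by Proposition \ref{Prop:base}.

Now $G_U=G_C\times G_{C'}$, and its standard cosets are products of standard cosets. If $T\subset C$ is spherical, so is $T\cup C'$. Hence the projection to $G_C$ changes distances by at most $1$, and two points whose projections are at distance at most $1$ are themselves at distance at most $1$. Therefore $U$ is tight.
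\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:clique}]
Let $\F$ be the family of complete sets. If $\Delta$ has no circuit of the stated kind, then \eqref{perp} holds. Complete sets are trivially tight, so $\Ga$ is hyperbolic by Theorem \ref{Thm:comb}.

Conversely, let $a,b,c,e$ be the successive vertices of such a circuit. They generate the product of the free groups $\<a,c\>$ and $\<b,e\>$. By Lemma \ref{Lem:isom}(a), we have $d(1,(ac)^i(be)^j)=2\max\{|i|,|j|\}$. So $\Ga$ contains a quasi-isometrically embedded copy of $\mathbb Z^2$ and is not hyperbolic.
\end{proof}

\section{A rectangle lemma for standard cosets}\label{Sect:rect}

It remains to prove Lemma \ref{Lem:rect}. We use three results, each valid for every finite defining graph.
\begin{itemize}
\item[(P1)] Any intersection of parabolic subgroups of an Artin group is parabolic. In particular, every subset lies in a unique smallest parabolic subgroup \cite{O2}.
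\item[(P2)] A parabolic subgroup contained in $G_Y$ has the form $kG_Zk\inv$ with $k\in G_Y$ and $Z\subset Y$ \cite[Theorem 1.1]{BP}.
\item[(P3)] If $Z$ is irreducible and not spherical, and $wW_{Z'}w\inv=W_Z$, then $Z'=Z$ and $w\in W_Z\times W_{Z^\perp}$ \cite{Deo}.
\end{itemize}
The idea is to encode each of the cosets $A$ and $B$ by an element of a larger Artin group, and to apply (P1) there. An auxiliary generator is used in a similar way in \cite{O2} to detect standard parabolic subgroups. The use of the retraction in Step 2 below follows \cite{BP}.

\begin{proof}[Proof of Lemma \ref{Lem:rect}]
Add two vertices $o,o'$ to $\Delta$. Join $o$ to each vertex of $U$, and $o'$ to each vertex of $V$, by an edge labelled $2$. Add no other edges. Let $\hG$ be the resulting Artin group, and let $r:\hG\to G$ be the retraction homomorphism which kills $o$ and $o'$.

The group $\hG$ is an HNN extension with stable letter $o$ centralising the edge group $G_U$. An element commuting with $o$ translates along the axis of $o$ in the Bass--Serre tree. After multiplication by a power of $o$, it therefore fixes the base edge. Thus the centraliser of $o$ is $\<o\>\times G_U$. Likewise, the centraliser of $o'$ is $\<o'\>\times G_V$.

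\medskip\noindent\emph{Step 1: a common parabolic subgroup.}
Put $\tau=aoa\inv$ and $\tau'=bo'b\inv$, where $a\in A$ and $b\in B$. These elements do not depend on the choice of $a$ and $b$. Let $Q$ be the smallest parabolic subgroup of $\hG$ containing both, given by (P1).

Write $C_i=c_iG_{Y_i}$ and $\widehat Y_i=Y_i\cup\{o,o'\}$. Since $C_i$ meets $A$ and $B$, both $\tau$ and $\tau'$ lie in $c_i\hG_{\widehat Y_i}c_i\inv$. Hence so does $Q$. By (P2),
\[
Q=k_i\hG_{Z_i}k_i\inv,\qquad k_i\in c_i\hG_{\widehat Y_i},\qquad Z_i\subset\widehat Y_i\qquad(i=1,2).
\]
Note that $r(k_i)\in C_i$.

Apply (P2) to the cyclic parabolic subgroup $k_1\inv\<\tau\>k_1$ of $\hG_{Z_1}$. It is conjugate in $\hG_{Z_1}$ to the subgroup generated by a single element of $Z_1$. The exponent sum in $o$ is a homomorphism $\hG\to\mathbb Z$ with value $1$ on $\tau$, so this element is $o$. The same argument applies to $\tau'$. Hence $o,o'\in Z_1$, and
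\begin{equation}\label{conj}
\tau=(k_1z)\,o\,(k_1z)\inv,\qquad \tau'=(k_1z')\,o'\,(k_1z')\inv\qquad\text{with }z,z'\in\hG_{Z_1}.
\end{equation}
As $o$ and $o'$ are not adjacent, they lie in the same irreducible component $Z$ of $Z_1$, and $Z$ is not spherical. By \eqref{conj}, both $\tau$ and $\tau'$ lie in $k_1\hG_Zk_1\inv$. So $Z_1=Z$ by minimality of $Q$. By (P3) we also have $Z_2=Z$, and therefore $n=k_1\inv k_2$ normalises $\hG_Z$.

\medskip\noindent\emph{Step 2: $n\in\hG_Z\times\hG_{Z^\perp}$.}
By (P3), $n=n_0n_1$ with $n_1\in\hG_Z\times\hG_{Z^\perp}$ and $n_0$ pure. The element $n_0$ normalises $\hG_Z$. Let $h\in\hG_Z$, and write $n_0h=h'n_0$ with $h'\in\hG_Z$. Lemma \ref{Lem:retract}(a),(b) gives $\pi_Z(n_0)h=h'\pi_Z(n_0)$. Hence $c=\pi_Z(n_0)\inv n_0$ centralises $\hG_Z$. It suffices to show that $c\in\hG_{Z^\perp}$.

Let $J$ be the smallest set of generators with $c\in\hG_J$. Since $c$ commutes with $o'$, we have $o\notin J$. Let $s\in Z\setminus J$. Then $\pi_J(s)=1$, and $s$ is the shortest element of its $(W_J,W_J)$ double coset. By Lemma \ref{Lem:retract}(a),(c),
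\[
c=\pi_J(cs)=\pi_J(sc)\in\hG_{J\cap sJs}=\hG_{J\cap\{s\}^\perp}.
\]
By minimality, $J\subset\{s\}^\perp$. Thus $J\subset(Z\setminus J)^\perp$. Since $Z$ is irreducible and $o\in Z\setminus J$, it follows that $Z\cap J=\emptyset$. Hence $J\subset Z^\perp$.

\medskip\noindent\emph{Step 3: the rectangle.}
Put $X=Z^\perp$ and $Y=Z\cap S$. Since $o,o'\in Z$, we have $X\subset U\cap V$. Moreover $Y\subset X^\perp$ and $Y\subset Y_1\cap Y_2$.

Let $g=r(k_1z)$ and $y=r(z\inv z')\in G_Y$. By \eqref{conj}, the element $a\inv k_1z$ centralises $o$, so $g\in aG_U=A$. In the same way $gy=r(k_1z')\in B$. Both $g$ and $gy$ lie in $r(k_1)G_Y\subset C_1$.

By Step 2, $r(k_2)\in r(k_1)G_Y\,x$ for some $x\in G_X$. As $x$ commutes with $G_Y$, both $gx$ and $gxy=gyx$ lie in $r(k_2)G_Y\subset C_2$. Finally, $gx\in A$ and $gyx\in B$, because $X\subset U\cap V$.
\end{proof}

\end{document}
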